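\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\LM}{\mathit{LM}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\tuple}[1]{\langle#1\rangle}
\renewcommand{\phi}{\varphi}

\title{Simpler Proofs for Lexicographic Mean-Payoff Games through Finite Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lexicographic mean-payoff objectives rank the behaviors of a reactive
system by several long-run averages, in order of importance. Bloem,
Chatterjee, Henzinger, and Jobstmann proved that the corresponding games
are determined, have memoryless optimal strategies, lie in
NP~$\cap$~coNP, and can be solved in pseudopolynomial time in each fixed
dimension.

We give a short, self-contained proof of all four assertions. One
inequality turns the values of the games of finite duration into
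memoryless strategies, and so proves the existence of the value together
with the correctness of the algorithm. No result about ordinary
mean-payoff games is assumed. We also derive the extension to parity
objectives.
\end{abstract}

\section{Introduction}

Two correct controllers need not be equally good. An arbiter, for
instance, should first of all keep its main client from waiting, and
subject to that, it should waste few grants. Bloem, Chatterjee,
Henzinger, and Jobstmann~\cite{BCHJ} express such preferences by a vector
of rewards on each transition, and compare long-run averages
lexicographically. A best controller is then an optimal strategy in a
\emph{lexicographic mean-payoff game}. Their main
theorem~\cite[Theorem~1]{BCHJ} solves these games, and their results on
parity objectives and on synthesis build on it.

The original proof has several layers. It solves the ordinary
mean-payoff game for the first component and splits the graph into value
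classes. On each class it defines a cycle-forming game and quotes a
memoryless determinacy theorem for it. A case analysis on the
frequencies of two kinds of cycles leads back to infinite plays.
Finally, the reward vectors are encoded as integers and a known algorithm
is applied.

In this paper, we start from the algorithm and let it prove the theorem.
Let $x_k(s)$ be the value of the $k$-step game from state $s$, with
encoded rewards. We charge a fee $\lambda$ for each step, and let each
state pick the horizon $k\le N$ that maximizes $x_k(s)-k\lambda$. Playing
the best first move for that horizon is a memoryless strategy. If the
maximum is large at the initial state, then every cycle that this
strategy allows has mean at least $\lambda$ (Lemma~\ref{lem:horizon}).
This is the only game-theoretic step. It remains to observe that
integers are compared digit by digit (Lemma~\ref{lem:digits}) and that
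lexicographic half-spaces are convex (Lemma~\ref{lem:plays}).

The proof needs no value classes, no cycle-forming game, no fixed-point
theorem, and no induction on the graph or on the dimension. It gives the
theorem in full, with a time bound that is smaller by a factor $|S|^2$,
where $S$ is the set of states.

\smallskip\noindent{\em Related work.}
The shortest earlier route that we know is to encode the vectors as
integers at the outset, and then to quote the memoryless determinacy of
mean-payoff games~\cite{EM} and the algorithm of Zwick and
Paterson~\cite{ZP}. Colcombet et al.~\cite{CJLS} treat lexicographic
energy games by such a reduction. The difficulty then sits in the scalar
determinacy theorem. That theorem has been proved through cycle-forming
games~\cite{EM,BSV,AR}, potential transformations~\cite{GKK}, induction
on the graph~\cite{GZ}, and discounted games~\cite{LL}; see~\cite{Koz} for
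weights in ordered groups. Lemma~\ref{lem:horizon} replaces both the
determinacy theorem and the convergence analysis of~\cite{ZP}, which
depends on it. The general claim of~\cite{BSV} that is quoted
in~\cite{BCHJ} was refuted by Aminof and Rubin~\cite{AR}, who also gave a
corrected version.

Several of our ingredients are known. The $k$-step values and their
rounding come from~\cite{ZP}, the encoding is a variant of the one
in~\cite{BCHJ}, and convex hulls of cycle means are a standard tool for
vector rewards~\cite{Alur}. A maximum of shifted iterates is a known way
to construct a sub-eigenvector of a monotone homogeneous map~\cite{GG},
and Allamigeon et al.~\cite{AGKS} extract such certificates from value
iteration. Those certificates are required to hold at all states, so
they bound the least or the greatest value in the game. The step we add
is to localize the construction. A reserve at the initial state, similar
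to the initial credit in energy games~\cite{Brim}, makes the certificate
valid wherever the play can go. This yields determinacy at every state.

We do not aim at the fastest algorithm. Recent preprints give strongly
polynomial algorithms for mean-payoff games; see~\cite{Comin}, where
memoryless determinacy is used as a known result.

\section{Examples}
\label{sec:examples}

We define the payoff and then illustrate the two obstacles that a proof
has to overcome.

\paragraph{Vectors and averages.}
Vectors in $\real^d$ are always compared lexicographically. This order is
preserved by addition and by multiplication with positive numbers. Hence
the sets $\set{y\mid y\ge v}$ and $\set{y\mid y\le v}$ are convex. Given a
bounded sequence of reward vectors, let $a_k$ be the average of its first
$k$ terms. Its \emph{lexicographic mean payoff} $\LM$ is the lower limit
of $(a_k)$ in this order, that is, the least element of the compact set of
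limit points of $(a_k)$. As in~\cite{BCHJ}, this is not the vector of
componentwise lower limits.

Our proof of the main theorem uses only that the payoff is \emph{some}
limit point of $(a_k)$. It therefore also covers the reading
$\sup_j\inf_{k\ge j}a_k$ of the lower limit, whenever that expression
exists in $\real^d$. Indeed, if $b=\inf Y$, then $Y$ meets the interval
from $b$ to $b+\tuple{0,\dots,0,\eta}$ for every $\eta>0$, so $b$ lies in
the closure of $Y$. The same holds for suprema. Thus the expression lies
in the closure of every tail of $(a_k)$.

\begin{example}\label{ex:closed}
Let the first reward be $\tuple{1,0}$ and all later rewards
$\tuple{0,0}$. Every average $a_k=\tuple{1/k,0}$ is above $\tuple{0,1}$,
but the payoff $\tuple{0,0}$ is below it. Lexicographic inequalities do
not pass to the limit. We shall take limits inside a polytope instead.
\end{example}

\begin{example}
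A maximizing player at state $s$ can take a self-loop with reward $1$, or
leave with reward $0$ to a cycle that pays $4,0,4,0,\dots$ The best total
$x_k(s)$ in $k$ steps is $2k$ for even $k$ and $2k-1$ for odd $k$. For
every odd $k$, the only best first move is the self-loop, and repeating
this move gives mean payoff $1$ instead of $2$. So a long horizon alone
does not give a good memoryless strategy. Now charge a fee $\lambda$ with
$1<\lambda<2$. For every $N\ge2$, the maximum of $x_k(s)-k\lambda$ over
$k\le N$ is attained at a positive even $k$, and the best first move for
that horizon is to leave.
\end{example}

\section{Solving Lexicographic Mean-Payoff (Parity) Games}

After fixing notation, we prove the main theorem in
Section~\ref{sec:main}. Parity objectives are added in
Section~\ref{sec:parity}.

\subsection{Notation}

\paragraph{Game graphs and rewards.}
A \emph{game graph} $G$ has a finite set $S$ of states, partitioned into
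the states $S_1$ of Player~1 and $S_2$ of Player~2, and a finite set $E$
of edges. Parallel edges are allowed, and every state has an outgoing
edge. We write $e\colon s\to t$ for an edge from $s$ to $t$. The rewards
are given by $r\colon E\to\nat^d$. We put
\[
n=\max\set{2,|S|},\qquad
R_i=\max\set{1,\max_{e\in E}r_i(e)},\qquad
|r|=R_1\cdots R_d .
\]
For a finite path $\pi$ with $|\pi|$ edges, $r(\pi)$ is its total reward
and $\bar r(\pi)=r(\pi)/|\pi|$ is its \emph{mean}. We use the same
notation for other edge weights. Time bounds count arithmetic operations,
as in~\cite{ZP}. For membership in NP and coNP, numbers are written in
binary and $d$ is part of the input.

\paragraph{Plays and strategies.}
A \emph{play} is an infinite path in which the owner of the current state
picks the next edge. Player~1 maximizes, and Player~2 minimizes, the
payoff $\LM$ of its sequence of rewards. A \emph{strategy} chooses a
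player's edges as a function of the history. It is \emph{memoryless} if
the choice depends only on the current state. For a memoryless strategy
$\sigma$, the graph $G_\sigma$ keeps the edges chosen by $\sigma$ and all
edges of the opponent.

\paragraph{Values.}
Suppose that from $s$ Player~1 has a strategy that guarantees payoff at
least $v$, and Player~2 has one that guarantees payoff at most $v$. Then
the sup-inf and the inf-sup of the payoff both equal $v$. (Inner infima
and suprema may be taken in an order completion of $\real^d$.) In this
case the game is \emph{determined} at $s$, its \emph{value} is $v(s)=v$,
and the two strategies are \emph{optimal from $s$}.

\subsection{Lexicographic mean-payoff games}
\label{sec:main}

\paragraph{From finite horizons to memoryless strategies.}
Let $W>0$ and consider scalar weights $w\colon E\to[0,W]$. Define
$x_0(s)=0$ and, for $k\ge1$,
\begin{equation}\label{eq:iteration}
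x_k(s)=
\begin{cases}
\max_{e\colon s\to t}\,\bigl(w(e)+x_{k-1}(t)\bigr)&\text{if }s\in S_1,\\
\min_{e\colon s\to t}\,\bigl(w(e)+x_{k-1}(t)\bigr)&\text{if }s\in S_2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:horizon}
For every state $s_0$ and every $N\ge1$, there are memoryless strategies
$\sigma$ of Player~1 and $\tau$ of Player~2 such that all cycles $C$
reachable from $s_0$ in $G_\sigma$ and all cycles $D$ reachable from $s_0$
in $G_\tau$ satisfy
\[
\bar w(C)\ge\frac{x_N(s_0)-nW}{N},\qquad
\bar w(D)\le\frac{x_N(s_0)+nW}{N}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=(x_N(s_0)-nW)/N$. If $\lambda\le0$, any $\sigma$ will do.
Otherwise, put
\[
h(s)=\max_{0\le k\le N}\bigl(x_k(s)-k\lambda\bigr).
\]
If $h(s)>0$, the maximum is attained at some $k=k(s)\ge1$. If moreover
$s\in S_1$, let $\sigma(s)$ be a maximizing edge in~\eqref{eq:iteration}
for this $k$. Define $\sigma$ arbitrarily elsewhere. Every edge
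$e\colon s\to t$ of $G_\sigma$ with $h(s)>0$ satisfies
$x_k(s)\le w(e)+x_{k-1}(t)$ for $k=k(s)$, whoever owns $s$. Subtracting
$k\lambda$ gives
\begin{equation}\label{eq:key}
h(s)\le w(e)-\lambda+h(t).
\end{equation}
In particular, $h$ drops by at most $W$ along such an edge. Since
$h(s_0)\ge nW$, it stays positive for the first $n-1$ steps of every path
from $s_0$ in $G_\sigma$. Hence it is positive at every reachable state.
We may thus sum~\eqref{eq:key} around $C$, which gives
$\bar w(C)\ge\lambda$.

To obtain $\tau$, exchange the players and replace $w$ by $W-w$. This
replaces $x_k$ by $kW-x_k$ and turns the first bound into the second.
\qed
\end{proof}

\paragraph{From vectors to numbers.}
Let $Q$ be the finite set of vectors in $\prod_i[0,R_i]$ of the form $a/q$
with $a\in\nat^d$ and $q\in\set{1,\dots,n}$. It contains the mean of every
simple cycle. Define a linear map $\phi$ and a bound $W$ by
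\[
\phi(y)=\sum_{i=1}^d y_i\prod_{j>i}(n^2R_j),\qquad W=2n^{2d-2}|r| .
\]

\begin{lemma}\label{lem:digits}
If $y,z\in Q$ and $y<z$, then $\phi(z)-\phi(y)>1/n^2$. Moreover,
$0\le\phi(r(e))\le W$ for every edge $e$.
\end{lemma}

\begin{proof}
The vectors $y$ and $z$ have a common denominator $q<n^2$. The entries of
$qy$ and $qz$ are then the digits of the integers $\phi(qy)$ and
$\phi(qz)$ in the mixed radix $(n^2R_1,\dots,n^2R_d)$. Integers are
ordered as their digit strings are, so $\phi(qz)-\phi(qy)\ge1$. Likewise,
$r(e)$ is a digit string whose leading digit is less than $2R_1$, which
gives the second claim.
\qed
\end{proof}

\paragraph{From cycles to plays.}
The next lemma avoids the difficulty of Example~\ref{ex:closed}.

\begin{lemma}\label{lem:plays}
If all simple cycles reachable from $s$ in a subgraph of $G$ have mean at
least $v$, then all plays from $s$ in this subgraph have payoff at least
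$v$. The same holds with ``at most'' in place of ``at least.''
\end{lemma}

\begin{proof}
Let $P$ be the convex hull of the means of these cycles. Remove simple
cycles from a prefix of length $k$ until fewer than $n$ edges remain. This
shows that its total reward is within a constant distance of $kP$, so its
mean is within $O(1/k)$ of $P$. As the convex hull of a finite set, $P$ is
closed, so it contains all limit points of the averages. By convexity,
all points of $P$ are at least (respectively, at most) $v$.
\qed
\end{proof}

We can now prove Theorem~1 of~\cite{BCHJ}, where the time bound is stated
with exponent $2d+3$.

\begin{theorem}[Lexicographic mean-payoff games]\label{thm:main}
Every lexicographic mean-payoff game has the following properties.
\begin{enumerate}
\item {\em (Determinacy.)} Every state $s$ has a value $v(s)$, and
$v(s)\in Q$.
\item {\em (Memoryless strategies.)} Each player has a memoryless strategy
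that is optimal from all states.
\item {\em (Complexity.)} Given a state $s$ and a rational vector $c$, the
question whether $v(s)\ge c$ is in NP $\cap$ coNP.
\item {\em (Algorithm.)} All values, together with optimal memoryless
strategies from a given state, can be computed in time
$O(|S|^{2d+1}\cdot|E|\cdot|r|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Determinacy.} Apply Lemma~\ref{lem:horizon} at $s$ with
$w=\phi\circ r$ and $N=2n^3W$. Let $C$ and $D$ be simple cycles reachable
from $s$ in $G_\sigma$ and $G_\tau$, respectively. Since $\phi$ is linear,
\begin{equation}\label{eq:close}
\phi(\bar r(C))\ge\frac{x_N(s)}{N}-\frac1{2n^2},\qquad
\phi(\bar r(D))\le\frac{x_N(s)}{N}+\frac1{2n^2}.
\end{equation}
By Lemma~\ref{lem:digits}, this excludes $\bar r(C)<\bar r(D)$. The play
of $\sigma$ against $\tau$ from $s$ eventually repeats a simple cycle. Let
$v(s)$ be its mean. This cycle can serve both as $C$ and as $D$, so for
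all $C$ and $D$ as above,
\begin{equation}\label{eq:saddle}
\bar r(D)\le v(s)\le\bar r(C).
\end{equation}
By Lemma~\ref{lem:plays}, $v(s)$ is the value of $s$, and $\sigma$ and
$\tau$ are optimal from $s$.

\smallskip\noindent\emph{Memoryless strategies.} It only remains to remove
the dependence on $s$. List the states $s_1,s_2,\dots$ by nonincreasing
value. Let $\sigma_i$ be the strategy found for $s_i$, and let $U_i$ be the
set of states reachable from $s_i$ in $G_{\sigma_i}$. At a state $t$,
follow $\sigma_i$ for the least $i$ with $t\in U_i$. This index never
increases along a play. Hence a simple cycle reachable from $s_j$ has a
constant index $i\le j$, and its mean is at least $v(s_i)\ge v(s_j)$.
Player~2 is treated symmetrically. Thus one pair of strategies
satisfies~\eqref{eq:saddle} at all states.

\smallskip\noindent\emph{Complexity.} By~\eqref{eq:saddle} and
Lemma~\ref{lem:plays}, we have $v(s)\ge c$ iff, for some memoryless
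$\sigma$, all simple cycles reachable from $s$ in $G_\sigma$ have mean at
least $c$. Similarly, $v(s)<c$ iff, for some memoryless $\tau$, all simple
cycles reachable from $s$ in $G_\tau$ have mean below $c$. Closed paths
decompose into simple cycles. So to check a guessed strategy, it suffices
to compare $\ell c$ with the least (respectively, greatest) total reward
of a reachable closed path of length $\ell$, for $1\le\ell\le n$. As
addition preserves the order, these totals are found in polynomial time
by dynamic programming over lengths and pairs of endpoints.

\smallskip\noindent\emph{Algorithm.} Compute $x_0,\dots,x_N$
by~\eqref{eq:iteration}. This takes time $O(N|E|)$, where
$N=4n^{2d+1}|r|$. The strategies of Lemma~\ref{lem:horizon} for a given
state are read off within the same bound. By~\eqref{eq:close} and
Lemma~\ref{lem:digits}, $v(s)$ is the unique $y\in Q$ with
$|\phi(y)-x_N(s)/N|\le1/(2n^2)$. To find it, try $q=1,\dots,n$: round
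$qx_N(s)/N$ to the nearest integer, divide the digit string of that
integer by $q$, and test the result. If $q$ is a denominator of $v(s)$,
the rounding gives $\phi(qv(s))$, because $q/(2n^2)<1/2$. This takes time
$O(nd)$ per state.
\qed
\end{proof}

\subsection{Lexicographic mean-payoff parity games}
\label{sec:parity}

The proof of the main theorem is complete. In~\cite{BCHJ}, its extension
to parity objectives is obtained by reference to the recursion of
Chatterjee, Henzinger, and Jurdzi\'nski~\cite{CHJ}. We write out this
step, following that recursion and its treatment by Bouyer et
al.~\cite{BMOU}. The only change is that, as in Lemma~\ref{lem:plays}, we
measure losses by the distance to a polytope.

\paragraph{Priorities and attractors.}
Let $p\colon S\to\set{0,\dots,|p|}$ assign priorities. A play now pays
$\LM$ if the least priority that it visits infinitely often is even, and
it pays $\bot=\tuple{-1,\dots,-1}$ otherwise. Finite prefixes do not
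affect this payoff. A \emph{subgame} is a set $H$ of states each of which
has a successor in $H$. Within $H$, the \emph{attractor} $\Attr_i(X)$
consists of the states from which Player~$i$ can force a visit to $X$. A
memoryless strategy forces the visit within $n$ steps, and
$H\setminus\Attr_i(X)$ is a subgame that Player~$i$ cannot leave within
$H$.

\paragraph{Securing a payoff.}
For $b\in Q$, let $P_b$ be the convex hull of $\set{y\in Q\mid y\ge b}$.
The \emph{defect} of a finite path $\pi$ is the distance from $r(\pi)$ to
$|\pi|P_b$. By convexity, defects are subadditive under concatenation. A
strategy of Player~1 \emph{secures} $b$ from $s$ if all its plays from $s$
satisfy the parity condition and, for every $\eta>0$, there is a constant
$c_\eta$ such that all their prefixes $\pi$ have defect at most
$\eta|\pi|+c_\eta$. Such a strategy guarantees payoff at least $b$, and it
secures all smaller elements of $Q$. By convention, every strategy
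secures $\bot$.

\begin{lemma}\label{lem:parity}
For every subgame $H$ there is a function $u\colon H\to Q\cup\set{\bot}$
such that, in $H$, Player~1 can secure $u(s)$ from every $s$, and one
memoryless strategy of Player~2 guarantees payoff at most $u(s)$ from
every $s$.
\end{lemma}

\begin{proof}
Note that such a function $u$ cannot increase along an edge allowed by the
strategy of Player~2, since Player~1 could then secure the larger value.
The same holds for the values in Theorem~\ref{thm:main}.

We use induction on $|H|$, the empty case being trivial. Let $j$ be the
least priority in $H$. Let $A$ be the attractor of the states of priority
$j$, for Player~1 if $j$ is even and for Player~2 if $j$ is odd. The
induction hypothesis gives a function $u'$ and a Player-2 strategy $\tau'$
for $H'=H\setminus A$.

\smallskip\noindent\emph{Case 1: $j$ is even.} Let $v,\sigma,\tau$ be given
by Theorem~\ref{thm:main} for $H$, ignoring priorities. Let $b$ be the
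least value taken by $u'$ or $v$.

We claim that Player~1 secures $b$ from all of $H$. Assume $b\ne\bot$. In
round $k=1,2,\dots$, she (a)~follows $\sigma$ for $k$ steps, (b)~follows a
freshly started strategy that secures $b$ in $H'$ for as long as the play
is in $H'$, and (c)~once in $A$, forces a visit to priority $j$. Either
$j$ is visited infinitely often or some phase~(b) lasts forever, so the
parity condition holds. Phase~(a) has bounded defect
by~\eqref{eq:saddle} and the proof of Lemma~\ref{lem:plays}. Phase~(c) and
the edge leaving $H'$ have bounded length. A prefix of length $\ell\ge1$
meets $O(\sqrt\ell)$ rounds, so its defect is at most
$\eta\ell+(c_\eta+1)\,O(\sqrt\ell)$ for every $\eta>0$. This proves the
claim.

If $u'$ takes the value $b$, let $X=\set{u'=b}$ and let Player~2 use
$\tau'$ on $X$. Otherwise, let $X=\set{v=b}$ and let him use $\tau$. Since
$b$ is minimal and Player~1 cannot leave $H'$, a play from $X$ stays in
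$X$ and pays at most $b$. Let $B=\Attr_2(X)$, and obtain $u'',\tau''$ for
$H\setminus B$ by induction. Put
\[
u=b\ \text{ on }B,\qquad u=\max(b,u'')\ \text{ on }H\setminus B .
\]
Player~1 secures $u$ by the claim and because Player~2 cannot leave
$H\setminus B$. Player~2 uses $\tau''$ outside $B$ and attracts to $X$ on
$B\setminus X$. A play from $s$ either avoids $B$ and pays at most
$u''(s)$, or it meets $B$ and pays at most $b$.

\smallskip\noindent\emph{Case 2: $j$ is odd.} Let $\tau_0$ follow $\tau'$ on
$H'$ and attract to priority $j$ on $A$, taking any edge within $H$ at
priority $j$. If $H'$ is empty, then $u=\bot$ and $\tau_0$ will do.
Otherwise, let $b$ be the greatest value of $u'$. A play of $\tau_0$ either
visits $j$ infinitely often or eventually stays in $H'$, so it pays at
most $b$. Let $B=\Attr_1(\set{u'=b})$, obtain $u'',\tau''$ for
$H\setminus B$ by induction, and put
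\[
u=b\ \text{ on }B,\qquad u=\min(b,u'')\ \text{ on }H\setminus B .
\]
Player~1 secures $b$ from $B$, because Player~2 cannot leave $H'$. From
$H\setminus B$, she follows her strategy for that subgame and switches if
the play enters $B$. By subadditivity, this secures $u$. Player~2 uses
$\tau''$ on $Y=\set{u''<b}$ and $\tau_0$ elsewhere. Since Player~1 cannot
leave $H\setminus B$, a play from $s\in Y$ stays in $Y$ and pays at most
$u''(s)$. Any other play reaches $Y$ or follows $\tau_0$ forever, and so
pays at most $b$.
\qed
\end{proof}

This gives Theorem~2 of~\cite{BCHJ}. For the third assertion below, and
nowhere else in the paper, we use an outside result: for $d=1$, deciding
whether the value of a mean-payoff parity game is at least a given
rational number is in NP~$\cap$~coNP~\cite{CD,BMOU}.

\begin{theorem}[Lexicographic mean-payoff parity games]
Every lexicographic mean-payoff parity game has the following properties.
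\begin{enumerate}
\item {\em (Determinacy.)} Every state has a value.
\item {\em (Strategies.)} Player~2 has a memoryless optimal strategy.
Player~1 has an optimal strategy, which in some games needs infinite
memory.
\item {\em (Complexity.)} The question whether the value of a state is at
least a given rational vector is in NP $\cap$ coNP.
\item {\em (Algorithm.)} All values can be computed in time
$O(|S|^{|p|+2d+2}\cdot|E|\cdot|r|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:parity} with $H=S$ gives the values and the strategies. For
the memory requirement, take two states of Player~1, with priorities $1$
and $0$, joined in both directions by edges of reward $0$. Give the first
state a self-loop of reward $1$ (cf.~\cite{CHJ,BCHJ}). Ever longer stays
in the loop pay $1$. A finite-memory strategy produces an eventually
periodic play, which pays less.

For the third assertion, run the recursion with the scalar rewards
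$\phi\circ r$. By Lemma~\ref{lem:digits}, $\phi$
preserves~\eqref{eq:saddle}, so the mean-payoff values of each subgame
become $\phi(v)$. The recursion only compares values, so the scalar parity
game has values $\phi(u)$, with $-1$ in place of $\bot$. Now guess
$y\in Q\cup\set{\bot}$. By the result quoted above, we can certify that the
scalar value of $s$ lies in $[\phi(y),\phi(y)+1/n^2)$, or that it is
negative if $y=\bot$. This holds exactly when $y=u(s)$. Comparing $y$ with
the threshold then certifies either answer.

Finally, let $T(\nu,\kappa)$ be the largest number of calls on nonempty
subgames, starting from at most $\nu$ states and $\kappa$ priorities. It is
$0$ if $\nu=0$ or $\kappa=0$, and otherwise
$T(\nu,\kappa)\le1+T(\nu-1,\kappa-1)+T(\nu-1,\kappa)$. Hence
$T(\nu,\kappa)\le\sum_{i=1}^{\kappa}\binom{\nu}{i}\le\nu^\kappa$. We have
$\kappa\le|p|+1$, and each call computes at most two attractors and uses
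Theorem~\ref{thm:main} at most once.
\qed
\end{proof}

\section{Quantitative Synthesis}

We return to the application in~\cite{BCHJ}. A specification is a complete
deterministic automaton with edge set $E$ that reads input-output pairs and
has rewards $r\colon E\to\nat^d$. A Mealy machine is \emph{optimal} if no
other machine guarantees a higher payoff against all inputs.

\begin{corollary}
An optimal Mealy machine exists. For fixed $d$, one can be constructed in
time $O(|E|^{2d+2}\cdot|r|)$.
\end{corollary}

\begin{proof}
As in~\cite{BCHJ}, split each step into the choice of an input by Player~2,
with reward $0$, and the choice of an output by Player~1, which carries the
reward of the automaton. The game has at most $2|E|$ states and at most
$2|E|$ edges, and all payoffs are halved. Every Mealy machine is a strategy
of Player~1, and every memoryless strategy of Player~1 is a Mealy machine
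on the states of the automaton. Apply Theorem~\ref{thm:main} at the initial
state.
\qed
\end{proof}

\section{Conclusions and Future Work}

We derived the values, the memoryless strategies, the certificates, and
the algorithm for lexicographic mean-payoff games from
inequality~\eqref{eq:key}. For $d=1$, the same argument proves the theorem
of Ehrenfeucht and Mycielski together with the time bound of Zwick and
Paterson.

For parity objectives we still rely on a recursion over subgames. It would
be interesting to know whether a suitable choice of horizons can replace
that recursion as well.

\begin{thebibliography}{99}

\bibitem{AGKS}
X.~Allamigeon, S.~Gaubert, R.~D. Katz, and M.~Skomra.
Universal complexity bounds based on value iteration for stochastic mean
payoff games and entropy games. arXiv:2206.09044, 2022.

\bibitem{Alur}
R.~Alur, A.~Degorre, O.~Maler, and G.~Weiss.
On omega-languages defined by mean-payoff conditions.
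In {\em FoSSaCS}, 2009.

\bibitem{AR}
B.~Aminof and S.~Rubin.
First-cycle games. {\em Inf. Comput.}, 254:195--216, 2017.

\bibitem{BSV}
H.~Bj\"orklund, S.~Sandberg, and S.~Vorobyov.
Memoryless determinacy of parity and mean payoff games: a simple proof.
{\em Theor. Comput. Sci.}, 310:365--378, 2004.

\bibitem{BCHJ}
R.~Bloem, K.~Chatterjee, T.~A. Henzinger, and B.~Jobstmann.
Better quality in synthesis through quantitative objectives.
In {\em CAV}, 2009. Numbering as in arXiv:0904.2638.

\bibitem{BMOU}
P.~Bouyer, N.~Markey, J.~Olschewski, and M.~Ummels.
Measuring permissiveness in parity games: mean-payoff parity games
revisited. In {\em ATVA}, 2011. arXiv:1102.3615.

\bibitem{Brim}
L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, and J.-F. Raskin.
Faster algorithms for mean-payoff games.
{\em Formal Methods Syst. Des.}, 38:97--118, 2011.

\bibitem{CD}
K.~Chatterjee and L.~Doyen.
Energy parity games. {\em Theor. Comput. Sci.}, 458:49--60, 2012.

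\bibitem{CHJ}
K.~Chatterjee, T.~A. Henzinger, and M.~Jurdzi\'nski.
Mean-payoff parity games. In {\em LICS}, 2005.

\bibitem{CJLS}
T.~Colcombet, M.~Jurdzi\'nski, R.~Lazi\'c, and S.~Schmitz.
Perfect half space games. In {\em LICS}, 2017. arXiv:1704.05626.

\bibitem{Comin}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem{EM}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
{\em Int. J. Game Theory}, 8:109--113, 1979.

\bibitem{GG}
S.~Gaubert and J.~Gunawardena.
The Perron--Frobenius theorem for homogeneous, monotone functions.
{\em Trans. Amer. Math. Soc.}, 356:4931--4950, 2004.

\bibitem{GZ}
H.~Gimbert and W.~Zielonka.
Games where you can play optimally without any memory.
In {\em CONCUR}, 2005.

\bibitem{GKK}
V.~A. Gurvich, A.~V. Karzanov, and L.~G. Khachiyan.
Cyclic games and an algorithm to find minimax cycle means in directed
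graphs. {\em USSR Comput. Math. Math. Phys.}, 28(5):85--91, 1988.

\bibitem{Koz}
A.~Kozachinskiy.
Energy games over totally ordered groups. arXiv:2205.04508, 2022.

\bibitem{LL}
T.~M. Liggett and S.~A. Lippman.
Stochastic games with perfect information and time average payoff.
{\em SIAM Review}, 11:604--607, 1969.

\bibitem{ZP}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
{\em Theor. Comput. Sci.}, 158:343--359, 1996.

\end{thebibliography}

\end{document}
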